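\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\depth}{depth}

\title{Perinormality in polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when $R[X]$ is perinormal, for an arbitrary integral domain $R$, settling a problem of Epstein and Shapiro. It is perinormal whenever $R$ is perinormal, and also whenever $R$ is integrally closed. Perinormality descends from $R[X]$ to $R$ when $R$ is Noetherian, but not in general. The main tool is a form of Zariski's Main Theorem with no finiteness condition on the base or on the overring.
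\end{abstract}

\maketitle

\section{Introduction}

Epstein and Shapiro \cite{ES16} call a domain $R$ \emph{perinormal} if the rings $R_\p$ are its only local going-down overrings. This amounts to asking that every going-down overring be flat \cite[Proposition 2.4]{ES16}. Krull domains are perinormal \cite[Theorem 3.10]{ES16}, as are P-domains \cite{DR18a} and the pullbacks constructed in \cite{ES19}. An integrally closed domain need not be.

One problem left open in \cite{ES16} is to relate the perinormality of $R$ to that of $R[X]$. Dumitrescu and Rani \cite[Theorem 1.1]{DR18b} proved descent from $R[X]$ to a Noetherian $R$ whose conductor has height at least two and a zero-dimensional, non-local factor ring. McCrady and Weston \cite[Proposition 4.4]{MW} proved it for universally catenary $R$ of dimension at most two. We quote these results from Klawa \cite{Kla}, who notes that all the results of both papers assume $R$ to be Noetherian. Here we solve the problem for all domains.

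In \S\ref{sec:zmt} we let $A$ be a finitely generated transcendental extension domain of an arbitrary domain, or an integral extension domain of such a ring. We prove that \emph{every going-down overring $T$ of $A$ is flat over the integral closure of $A$ in $T$} (see Theorem~\ref{thm:zmt}). This is the conclusion of Zariski's Main Theorem, with going-down in place of quasi-finiteness, and with $T$ not assumed to be finitely generated. In particular, every integrally closed $A$ of this kind is perinormal. The closest earlier work is that of McAdam \cite{McA} and of Dobbs and Fontana \cite{DF} on going-down for extended inclusions $R[X]\subseteq T[X]$. Our overrings need not be extended from the base.

In \S\ref{sec:rigid} we introduce \emph{rigid} local domains, which are defined through module-finite overrings that differ from the ring only at its closed point. In \S\ref{sec:poly} we show that \emph{$R[X]$ is perinormal if and only if every $R_\p$ is rigid}. The same criterion holds for any number of variables, and for smooth algebras with geometrically integral fibers of positive dimension (see Theorem~\ref{thm:poly}). It follows that $R[X]$ is perinormal whenever $R$ is perinormal or integrally closed. Descent holds for all Noetherian domains and fails in general (see Corollary~\ref{cor:poly} and Example~\ref{ex:pvd}).

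Section~\ref{sec:noeth} concerns Noetherian domains. We give an analogue of Serre's normality criterion, which shows that the fragile pullbacks of \cite{ES19} account for every failure of Serre's conditions in a perinormal domain (see Theorem~\ref{thm:serre}). We deduce that $R$ and $R[\![X]\!]$ are perinormal together (see Corollary~\ref{cor:series}), and that perinormality neither ascends to nor descends from the completion (see Example~\ref{ex:completion}).

Local rings are not assumed to be Noetherian. We use freely that perinormality is a local property \cite[Proposition 2.5]{ES16}, and that $R\subseteq T$ satisfies going-down exactly when each map $\Spec T_\n\to\Spec R_{\n\cap R}$ is onto.

\section{Going-down over transcendental extensions}\label{sec:zmt}

\begin{defn}
Let $(R,\m,k)$ be a local domain. An element $t$ of an extension domain is \emph{primitive} over $R$ if it is a root of a polynomial in $R[Z]$ that has a unit coefficient. An overring is \emph{primitive} if all of its elements are.
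\end{defn}

This notion goes back to Gilmer and Hoffmann \cite{GH}. The ring $R[t]/\m R[t]$ is finite dimensional over $k$ if $t$ is primitive, and is the polynomial ring $k[Z]$ otherwise. We begin with a version of the classical $u,u^{-1}$ lemma.

\begin{lemma}\label{lem:uu}
Let $R$ be a local domain and let $0\ne t\in\Frac R$ be primitive over $R$. There are $u,v\in R[t]$ such that $u-tv=1$ and $u,v,tu,tv$ are integral over $R$. Consequently:
\begin{enumerate}
\item A local overring that contains these four elements contains $t$ or $t^{-1}$.
\item If a local overring $T$ contains $t$, then there is a unit $w$ of $T$ such that $w$ and $tw$ lie in $R[t]$ and are integral over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sum_{i=0}^n r_it^i=0$, where some $r_i$ is a unit. For $0\le j\le n+1$ put
\[
h_j=\sum_{i\ge j}r_it^{i-j}=-\sum_{i<j}r_it^{i-j}\in R[t]\cap R[t^{-1}].
\]
Each $h_j$ lies in every valuation overring of $R$, so it is integral over $R$. Since $h_0=0$ and $th_{j+1}=h_j-r_j$, each $th_j$ is integral too. Choose $j$ with $r_j$ a unit, and set $u=h_j/r_j$ and $v=h_{j+1}/r_j$. In (1), either $u$ or $tv$ is a unit, and then $t=tu/u$ or $t^{-1}=v/(tv)$. In (2), either $u$ or $v$ is a unit of $T$.
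\end{proof}

We use Zariski's Main Theorem in its algebraic form \cite[Tag 00Q9]{Stacks}. Let $B$ be a finitely generated algebra over a subring, let $C$ be the integral closure of that subring in $B$, and let $\rr\in\Spec B$ be isolated in its fiber. Then $C[1/s]=B[1/s]$ for some $s\in C\setminus\rr$.

The next lemma produces a function whose zero sets have no component lying over a proper closed subset of the base. The substitution is the one Nagata used for Noether normalization. The point is that a single exponent works for all valuations of the base at once.

\begin{lemma}\label{lem:key}
Let $D\subseteq B_0=D[x_0,\dots,x_n]\subseteq B$ be domains, where $B_0$ has transcendence degree one over $D$ and $B$ is integral over $B_0$. For all sufficiently large $d$, the element
\[
f=x_0+x_1^{d}+\dots+x_n^{d^n}
\]
has the following property. If $g\in D[Z]$ is monic and nonconstant, and $Q$ is a prime of $B$ containing $g(f)$, then there is a prime $\q\subseteq Q$ with $g(f)\in\q$ and $\q\cap D=0$.
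\end{lemma}

\begin{proof}
Let $K=\Frac D$ and $L=\Frac B$. For each $i<j$ choose a nonzero polynomial $F_{ij}$ over $K$ with $F_{ij}(x_i,x_j)=0$. Let $d$ exceed the degrees of all the $F_{ij}$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $W\supseteq D$ be a valuation ring of $K$ with residue field $\ell$, and let $\rr$ be a prime of $W[B_0]$ lying over the maximal ideal of $W$. If the image $\bar f$ of $f$ in $E=W[B_0]/\rr$ is algebraic over $\ell$, then so is $E$.}
\smallskip

Write $y_i$ for the image of $x_i$ in $E$. If $E$ is not algebraic over $\ell$, there is a valuation $\nu$ of $\Frac E$ that is trivial on $\ell$ and negative on some $y_i$. Suppose that $i<j$ and that $\nu(y_i)$ and $\nu(y_j)$ are both negative. Scale $F_{ij}$ so that its coefficients lie in $W$ and one of them is a unit. Its reduction is a nontrivial relation between $y_i$ and $y_j$ over $\ell$, so two distinct monomials in this relation have the same value. Hence $\alpha\nu(y_i)=\beta\nu(y_j)$ for some nonzero integers $\alpha,\beta$ with $|\beta|<d$. This rules out $d^i\nu(y_i)=d^j\nu(y_j)$, which would give $\beta=\alpha d^{j-i}$. So those terms $y_i^{d^i}$ of $\bar f$ that have negative value have pairwise distinct values. Thus $\nu(\bar f)<0$, and $\bar f$ is transcendental over $\ell$. This proves the claim.

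Taking $W=K$ and $\rr=0$, we see that $f$ is transcendental over $K$. Now let $V$ be a valuation ring of $L$ dominating $B_Q$, and let $W=V\cap K$. Let $\rr$ and $\s$ be the centers of $V$ on $W[B_0]$ and $W[f]$. The prime $\s$ contains $g(f)$ and the maximal ideal of $W$. By the claim, every prime of $W[B_0]$ lying over $\s$ is maximal, so $\rr$ is isolated in its fiber.

Let $C$ be the integral closure of $W[f]$ in $L$, and let $\cc$ be the center of $V$ on $C$. Zariski's Main Theorem gives $W[B_0]\subseteq C_\cc$. Since $C_\cc$ is integrally closed in $L$, it contains $B$. Since $V$ dominates $C_\cc$, we have $\cc C_\cc\cap B=Q$.

Choose a prime $\s_0\subseteq\s$ of $W[f]$ that is minimal over $g(f)$. The ring $W[f]/(g(f))$ is free over $W$, so $\s_0\cap W=0$. As $W[f]$ is integrally closed, the Cohen--Seidenberg theorem \cite[Theorem 9.4]{Mats} provides a prime $\cc_0\subseteq\cc$ lying over $\s_0$. Take $\q=\cc_0C_\cc\cap B$.
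\end{proof}

\begin{defn}
A domain $A$ is \emph{fibered} over a subring $D$ if it is integral over a finitely generated $D$-subalgebra and is not algebraic over $D$. We call $A$ \emph{fibered} if it is fibered over some subring.
\end{defn}

For instance, a polynomial ring over a domain in any nonempty set of indeterminates is fibered, since it has the form $D[X]$. We can now prove the main theorem of this section.

\begin{thm}[Zariski's Main Theorem from going-down]\label{thm:zmt}
Let $A$ be a fibered domain, let $T$ be a going-down overring of $A$, and let $C$ be the integral closure of $A$ in $T$. For every prime $\n$ of $T$, the ring $T_\n$ is primitive over $A_{\n\cap A}$, and $T_\n=C_{\n\cap C}$. In particular, $T$ is flat over $C$.
\end{thm}

\begin{proof}
Let $A$ be integral over $D[x_1,\dots,x_n]$ and not algebraic over $D$. Choose a transcendence basis among the $x_i$ and adjoin all but one of its members to $D$. We may thus assume that the transcendence degree is one. Put $P=\n\cap A$, and suppose that some $t\in T_\n$ is not primitive over $A_P$.

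Write $t=b/a$ with $a,b\in A$, and add $a$ and $b$ to the list of the $x_i$. Apply Lemma~\ref{lem:key} with $x_0=t$ and $B=A[t]$. The resulting element has the form $f=t+c$ with $c\in A$.

The ring $B_0\otimes_D\Frac D$ is a one-dimensional affine domain. So only finitely many primes of $B_0$ contain $a$ and meet $D$ in $0$. The monic polynomials $g_1=Z$ and $g_{j+1}=1+g_1\cdots g_j$ are pairwise comaximal, so a prime ideal contains at most one of the elements $g_j(f)$. We can therefore choose $g=g_j$ such that $g(f)$ lies in none of those finitely many primes and is a unit of $T_\n$.

Since $t$ is not primitive, $B\otimes_A\kappa(P)=\kappa(P)[Z]$. The image of $g(f)$ in this ring is the nonconstant polynomial $g(Z+\bar c)$. Hence some prime $Q$ of $B$ lies over $P$ and contains $g(f)$. By Lemma~\ref{lem:key}, there is a prime $\q\subseteq Q$ with $g(f)\in\q$ and $\q\cap D=0$. Our choice of $g$ ensures that $a\notin\q$. As $A[1/a]=B[1/a]$, the prime $\q$ is the only prime of $B$ lying over $\q\cap A$.

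By going-down, some prime of $T_\n$ lies over $\q\cap A\subseteq P$. This prime contracts to $\q$ in $B$, so it contains the unit $g(f)$. This contradiction shows that $T_\n$ is primitive over $A_P$.

Finally, let $0\neq t\in T$. The integral closure of $A_P$ in $T_{A\setminus P}$ is $C_{A\setminus P}$. By Lemma~\ref{lem:uu}(2), there is a unit $w$ of $T_\n$ with $w,tw\in C_{A\setminus P}$. Hence $T\subseteq C_{\n\cap C}$. Since $T_\n$ dominates $C_{\n\cap C}$, the two rings are equal.
\end{proof}

\begin{cor}\label{cor:normal}
Every integrally closed fibered domain is perinormal. In particular, if $D$ is any domain and $D[x_1,\dots,x_n]$ is a domain that is not algebraic over $D$, then the integral closure of $D[x_1,\dots,x_n]$ is perinormal.
\end{cor}

Transcendence is essential here, as Example~\ref{ex:pvd} will show. The hypothesis that $T$ be an overring is essential too.

\begin{example}
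Let $k$ be a field, $A=k[x+y,xy]$ and $C=k[x,y]$. Then $C$ is the integral closure of $A$ in $k(x,y)$, and it is free over $A$. Put $S=k[x/y,y]$, $J=yS$ and $T=(k+J)_J$. This is a hypersurface contraction in the sense of \cite[\S4]{ES19}. The ring $T$ dominates $C_{(x,y)}$ and contains $x^2/y$, so it is not flat over $C$.

Nevertheless $A\subseteq T$ satisfies going-down. A nonmaximal prime of $T$ does not contain $y$, so the localization of $T$ at it is a localization of $C$. It remains to lift each prime $\p\subsetneq(x+y,xy)$ of $A$ to $T$. Choose a prime $\q\subsetneq(x,y)$ of $C$ lying over $\p$, and a valuation $\nu$ of $\Frac(C/\q)$ centered on $(x,y)$. Applying the automorphism that exchanges $x$ and $y$ if necessary, we may assume that $y\notin\q$ and $\nu(x)\ge\nu(y)$. Then $T$ maps into the valuation ring of $\nu$, and the kernel lies over $\p$.
\end{example}

\section{Rigid local domains}\label{sec:rigid}

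Let $(R,\m,k)$ be a local domain. Call an overring $B$ \emph{punctual} if it is module-finite over $R$ and $B_\q=R_\q$ for all primes $\q\ne\m$ of $R$. The second condition says that each element of $\m$ has a power in the conductor $(R:B)$. A punctual overring is semilocal. Its nonmaximal primes correspond bijectively to those of $R$, with the same localizations. Every finitely generated $R$-subalgebra of it is again punctual.

\begin{defn}
An \emph{elementary} overring of $R$ is a primitive overring of the form $B_N$, where $B$ is punctual and $N$ is a maximal ideal of $B$ that contains every nonmaximal prime of $B$. We say that $R$ is \emph{rigid} if it is its only elementary overring. An arbitrary domain is \emph{locally rigid} if its localizations at all prime ideals are rigid.
\end{defn}

Note that $B_N=R$ only if $B=R$, and that every local punctual overring is elementary. An integrally closed domain is locally rigid, since its localizations have no proper punctual overrings. In the Noetherian case the definition simplifies.

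\begin{lemma}\label{lem:noeth}
Let $(R,\m)$ be a Noetherian local domain that is not a field, and let $\Gamma(R)=\bigcup_n(R:\m^n)=\bigcap_{\q\ne\m}R_\q$.
\begin{enumerate}
\item $\Gamma(R)$ is primitive over $R$.
\item Let $N$ be a maximal ideal of a punctual overring $B$. Then $B_N$ is elementary if and only if all other maximal ideals of $B$ have height one.
\end{enumerate}
\end{lemma}

\begin{proof}
Matijevic \cite{Mat} proved that $B/xB$ is a finite $R$-module whenever $R\subseteq B\subseteq\Gamma(R)$ and $0\ne x\in R$. Taking $B=R[t]$ and $x\in\m$ gives (1).

If the other maximal ideals have height one, then all nonmaximal primes lie in $N$. So $B_N\subseteq\Gamma(R)$, and (1) applies. Conversely, suppose that a maximal ideal $N'\ne N$ has height at least two. Choose $e\in N'\setminus N$. A prime inside $N'$ that is minimal over $e$ has height one, so it is nonmaximal, and it does not lie in $N$.
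\end{proof}

\begin{prop}\label{pr:rigid}
A perinormal domain is locally rigid. The converse holds for fibered domains and for Noetherian domains.
\end{prop}

\begin{proof}
An elementary overring $B_N$ of $R_\p$ dominates $R_\p$ and maps onto $\Spec R_\p$. Its localizations at nonmaximal primes are localizations of $R$. So it satisfies going-down, and it equals $R_\p$ if $R$ is perinormal.

For the converse, suppose that $(T,\n)$ is a local going-down overring of $R$ with $T\ne R_{\n\cap R}$. After localizing $T$ at a suitable prime and writing $\p=\n\cap R$, we will arrange that
\begin{equation}\label{eq:arr}
\text{$T$ is primitive over $R_\p$ and contains a punctual overring $B\ne R_\p$.}
\end{equation}
This suffices. Indeed, $N=\n\cap B$ is a maximal ideal of $B$. Each nonmaximal prime of $B$ is the only prime lying over its contraction to $R_\p$. By going-down it is contracted from $T$, so it lies in $N$. Hence $B_N\subseteq T$ is a proper elementary overring of $R_\p$.

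Suppose that $R$ is fibered. By Theorem~\ref{thm:zmt}, some $t\in T\setminus R_{\n\cap R}$ is integral over $R$. Choose a prime $\p\subseteq\n\cap R$ that is minimal over $(R:_Rt)$, and localize $T$ at a prime lying over $\p$. Then \eqref{eq:arr} holds with $B=R_\p[t]$, again by Theorem~\ref{thm:zmt}.

Suppose that $R$ is Noetherian. Among the primes $\n'$ of $T$ with $T_{\n'}\ne R_{\n'\cap R}$, choose one for which $\p=\n'\cap R$ has least height, and localize $T$ there. By going-down and minimality, $T\subseteq R_\q$ for all $\q\subsetneq\p$. So $T\subseteq\Gamma(R_\p)$, and $T$ is primitive over $R_\p$. Choose $t\in T\setminus R_\p$, and let $w$ be as in Lemma~\ref{lem:uu}(2). Then $B=R_\p[w,tw]$ is punctual. If $B$ were equal to $R_\p$, then $w$ would be a unit of $R_\p$, and $t$ would lie in $R_\p$. So \eqref{eq:arr} holds.
\end{proof}

The next three lemmas show that rigidity survives suitable local base changes. We call a field extension $F/k$ \emph{regular} if $\bar k\otimes_kF$ is a field, where $\bar k$ is an algebraic closure of $k$.

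\begin{lemma}\label{lem:dich}
Suppose that the local domain $(R,\m,k)$ has no proper local punctual overring.
\begin{enumerate}
\item If $B$ is punctual, then $\m$ is the Jacobson radical of $B$, and $k$ is the only local $k$-subalgebra of $B/\m$.
\item If $R$ is not rigid, then there is a punctual overring $R+Re\ne R$, with $e^2-e\in\m$, whose localization at $(\m,1-e)$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ lies in the Jacobson radical of $B$, then $R[b]$ is local and punctual, so $b\in\m$. The preimage in $B$ of a local subalgebra of $B/\m$ is also local and punctual. This proves (1).

For (2), let $B_N\ne R$ be elementary. By (1), $B/\m$ is a product of at least two fields. Let $e\in B$ lift the identity element of the factor $B/N$. Then $B_1=R+Re$ is punctual, and $N\cap B_1=(\m,1-e)$. The nonmaximal primes of $B_1$ are contracted from nonmaximal primes of $B$, so they lie in $N\cap B_1$. Finally, $(B_1)_{N\cap B_1}\subseteq B_N$ is primitive.
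\end{proof}

\begin{lemma}\label{lem:fields}
Let $F/k$ be regular, and let $\Lambda$ be a finite dimensional $k$-algebra whose only local subalgebra is $k$. Then $F$ is the only local $F$-subalgebra of $\Lambda\otimes_kF$, and all idempotents of $\Lambda\otimes_kF$ lie in $\Lambda$.
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is reduced, so it is a product of fields, and each factor remains a field after tensoring with $F$. This proves the statement on idempotents. It also shows that a local $F$-subalgebra of $\Lambda\otimes_kF$ is a field.

Let $b=\sum_i\lambda_i\otimes f_i$ lie in such a field, with the $f_i$ linearly independent over $k$. Let $\varphi,\psi\colon\Lambda\to\bar k$ be $k$-algebra maps. The field $\bar k\otimes_kF$ is normal over $F$, and its $F$-automorphisms have the form $\sigma\otimes1$ with $\sigma\in\operatorname{Aut}(\bar k/k)$. The elements $(\varphi\otimes1)(b)$ and $(\psi\otimes1)(b)$ have the same minimal polynomial over $F$. So for some $\sigma$ we have $\sigma\varphi(\lambda_i)=\psi(\lambda_i)$ for all $i$. Thus $\varphi$ and $\psi$ have the same kernel on the subalgebra generated by the $\lambda_i$. Every maximal ideal of this subalgebra is such a kernel, so the subalgebra is local. It therefore equals $k$, and $b\in F$.
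\end{proof}

Let $(R,\m,k)\subseteq(S,\m S,F)$ be a flat extension of local domains; note that $\m$ is assumed to generate the maximal ideal of $S$. Nonmaximal primes of $S$ contract to nonmaximal primes of $R$. So if $B$ is a punctual overring of $R$, then $B\otimes_RS$ is a punctual overring of $S$.

\begin{lemma}[Ascent of rigidity]\label{lem:ascent}
In this situation, suppose that $F/k$ is regular and that every punctual overring of $S$ lies in $B\otimes_RS$ for some punctual overring $B$ of $R$. If $R$ is rigid, then so is $S$.
\end{lemma}

\begin{proof}
Let $B$ be a punctual overring of $R$. By Lemma~\ref{lem:dich}(1), $\m S$ is an ideal of $B\otimes_RS$, with factor ring $(B/\m)\otimes_kF$. Lemma~\ref{lem:fields} now shows that $S$ has no proper local punctual overring.

Suppose that $S$ is not rigid, and choose $e$ for $S$ as in Lemma~\ref{lem:dich}(2). Then $e\in B\otimes_RS$ for some punctual $B$. By the statement on idempotents in Lemma~\ref{lem:fields}, we may change $e$ by an element of $\m S$ so that $e\in B$ and $e^2-e\in\m$. Put $B_1=R+Re$ and $N=(\m,1-e)B_1$. Then $B_1^*=B_1\otimes_RS=S+Se$, and its localization at $NB_1^*$ is elementary over $S$.

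By faithful flatness, each nonmaximal prime of $B_1$ is contracted from a prime of $B_1^*$. That prime is nonmaximal, so it lies in $NB_1^*$. Hence $N$ contains all nonmaximal primes of $B_1$. Any $t\in(B_1)_N$ is primitive over $S$, and
\[
S[t]/\m S[t]=(R[t]/\m R[t])\otimes_kF,
\]
so $t$ is primitive over $R$. Thus $(B_1)_N$ is a proper elementary overring of $R$, a contradiction.
\end{proof}

\section{Polynomial rings}\label{sec:poly}

Recall that an algebra over a field is \emph{geometrically integral} if its tensor product with every extension field is a domain. For polynomial rings, Case~1 in the next proof is the observation of Brewer and Heinzer \cite{BH} that an associated prime of a principal ideal is extended or contracts to zero.

\begin{prop}\label{pr:free}
Let $R\subseteq A$ be domains and let $K=\Frac R$. Suppose that for every $\p\in\Spec R$, the $R_\p$-module $A\otimes_RR_\p$ is free and the fiber $A\otimes_R\kappa(\p)$ is geometrically integral.
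\begin{enumerate}
\item If $R$ and $A\otimes_RK$ are locally rigid, then so is $A$.
\item If $A$ is perinormal, then $R$ is locally rigid.
\end{enumerate}
\end{prop}

\begin{proof}
All tensor products without a subscript are over $R$.

(1) Let $P\in\Spec A$ and $S=A_P$. If $P\cap R=0$, then $S$ is rigid by hypothesis. So we may assume that $(R,\m,k)$ is local, that $P\cap R=\m\ne0$, and that $A$ has a basis $(a_i)$ over $R$. Let $C$ be a punctual overring of $S$. A nonzero element of $\m$ has a power in $(S:C)$, so $C\subseteq K\otimes S$.

We first observe that every $h\in A\setminus\m A$ acts injectively on $(K/R)\otimes A$. Let $M_1$ be spanned by finitely many of the $a_i$. Then $hM_1\subseteq M_2$ for another such module $M_2$. The map $h\colon M_1\to M_2$ is injective modulo $\m$, because $A/\m A$ is a domain. So it is split injective, and it remains injective after tensoring with $K/R$.

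\smallskip
\noindent\textbf{Case 1:} $P\ne\m A$. Choose $h\in P\setminus\m A$. A power of $h$ kills $C/S\subseteq(K/R)\otimes S$, so $C=S$. Hence $S$ is rigid.

\smallskip
\noindent\textbf{Case 2:} $P=\m A$. The residue field of $S$ is regular over $k$. By Lemma~\ref{lem:ascent}, it is enough to find a punctual overring $B$ of $R$ with $C\subseteq B\otimes S$. After multiplying by units of $S$, we may assume that each of finitely many generators $c$ of $C$ lies in $K\otimes A$ and is integral over $A$. Write $c=\sum_i\beta_i\otimes a_i$ with $\beta_i\in K$.

If $x\in\m$, then $x^nc\in S$ for some $n$, so $hx^nc\in A$ for some $h\in A\setminus\m A$. By the observation above, $x^nc\in A$. That is, $x^n\beta_i\in R$ for all $i$.

Next let $(V,\m_V)$ be a valuation overring of $R$, and suppose that some $\beta_i\notin V$. Let $\beta$ generate $\sum_i\beta_iV$, so that $\beta^{-1}\in\m_V$. Then $c/\beta\in V\otimes A$ has nonzero image in the domain $(V/\m_V)\otimes A$. But dividing an integral equation for $c$ by a power of $\beta$ shows that this image is nilpotent. Hence every $\beta_i$ lies in every valuation overring, and so is integral over $R$. The ring $B$ generated by the coefficients of all the generators $c$ is therefore punctual, and $C\subseteq B\otimes S$.

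\smallskip
(2) We may assume that $(R,\m,k)$ is local and that $A$ has a basis $(a_i)$. Suppose that $T=B_N$ is a proper elementary overring of $R$. Let $S=A_{\m A}$, with residue field $F$, and let $B^*=B\otimes S$. This is a proper punctual overring of $S$. Since $F/k$ is regular, $N^*=NB^*$ is a maximal ideal of $B^*$. We claim that every nonmaximal prime $U$ of $B^*$ lies in $N^*$. Granting this, $B^*_{N^*}$ satisfies going-down over $S$, as in the proof of Proposition~\ref{pr:rigid}. It dominates $S$ and differs from $S$, so $A$ is not perinormal.

Suppose that $U\nsubseteq N^*$. Then $U$ contains an element $h=\sum_{i=0}^rb_i\otimes a_i$ with all $b_i\in B$ and $b_0\notin N$, after renumbering the basis. The prime $U\cap B$ is nonmaximal, so it lies in $N$. Hence $b_0\notin U$.

Let $C\supseteq B$ be the integral closure of $R$ in $T$. Choose a prime $U'$ of $C\otimes S$ lying over $U$, and a maximal ideal $M\supseteq U'$. Then $\cc=M\cap C$ is maximal. Moreover $M=\cc(C\otimes S)$, because $(C/\cc)\otimes_kF$ is a field.

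We show that $(b_0,\dots,b_r)C_\cc$ is principal. Since $T$ is primitive, Lemma~\ref{lem:uu}(1) shows that $t$ or $t^{-1}$ lies in $C_\cc$ for every nonzero $t\in T$. The same is then true of every nonzero $t\in T'=T_{C\setminus\cc}$. Suppose that $(b_0,\dots,b_{j-1})C_\cc=bC_\cc$. Then $b$ divides $b_0$, which is a unit of $T$, so $b_j/b\in T'$. Thus one of $b$ and $b_j$ divides the other in $C_\cc$. By induction, $(b_0,\dots,b_r)C_\cc=bC_\cc$ for some $b$.

It follows that $h=bh'$, where $h'\in C_\cc\otimes A$ has a unit coefficient. The image of $h'$ in the domain $(C/\cc)\otimes A$ is nonzero, so $h'$ is a unit of $(C\otimes S)_M$. Hence $b$, and with it $b_0$, lies in $U'(C\otimes S)_M$. This gives $b_0\in U$, a contradiction.
\end{proof}

We come to the main result of the paper.

\begin{thm}[Perinormal polynomial rings]\label{thm:poly}
Let $R$ be any domain, and let $A$ be one of the following:
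\begin{enumerate}
\item[(a)] a polynomial ring over $R$ in a nonempty set of indeterminates;
\item[(b)] a flat, finitely presented $R$-algebra whose fibers are geometrically integral of positive dimension and whose generic fiber is perinormal (for example, smooth).
\end{enumerate}
Then $A$ is perinormal if and only if $R$ is locally rigid.
\end{thm}

\begin{proof}
In both cases $A$ is a fibered domain whose generic fiber is locally rigid. A flat, finitely presented algebra with geometrically integral fibers is projective as a module, by a theorem of Raynaud and Gruson in the form given in \cite[Tag 05FT]{Stacks}. Projective modules over local rings are free \cite[Theorem 2.5]{Mats}. So Proposition~\ref{pr:free} applies in both cases.

If $A$ is perinormal, then $R$ is locally rigid by part (2) of that proposition. If $R$ is locally rigid, then so is $A$ by part (1). As $A$ is fibered, it is then perinormal by Proposition~\ref{pr:rigid}.
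\end{proof}

\begin{cor}\label{cor:poly}
Let $R$ be a domain.
\begin{enumerate}
\item If $R$ is perinormal or integrally closed, then $R[X]$ is perinormal.
\item If the polynomial ring over $R$ in some nonempty set of indeterminates is perinormal, then so is the polynomial ring in any other nonempty set.
\item If $R$ is Noetherian or fibered, then $R[X]$ is perinormal if and only if $R$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:poly} with Proposition~\ref{pr:rigid}.
\end{proof}

\begin{example}\label{ex:pvd}
Perinormality does not descend from $R[X]$ to $R$ in general. Let $k$ be a field, let $u$ be an indeterminate, and put $V=k(u)[\![y]\!]$ and $R=k+yV$. The rings $R$ and $V$ have the same two prime ideals, so $V$ is a local going-down overring of $R$ that is not a localization. Thus $R$ is not perinormal. But $R$ is integrally closed, because $k$ is algebraically closed in $k(u)$. So $R[X]$ is perinormal.
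\end{example}

\section{Fragility in Noetherian domains}\label{sec:noeth}

For a finite dimensional algebra $\Lambda$ over a field $k$, the extension $k\subseteq\Lambda$ is \emph{fragile} in the sense of \cite[\S3]{ES19} exactly when $k$ is the only local subalgebra of $\Lambda$. For a nonzero prime $\p$ of a Noetherian domain $R$, put $E_\p=(\p R_\p:\p R_\p)$. This is a punctual overring of $R_\p$, and $R_\p$ is the pullback of
\[
\kappa(\p)\longrightarrow E_\p/\p R_\p\longleftarrow E_\p.
\]
The following criterion is a converse to the fragile pullback theorem of \cite[\S3]{ES19}. Unlike \cite[Theorem 4.7]{ES16}, it needs no catenary hypothesis.

\begin{thm}[A Serre criterion for perinormality]\label{thm:serre}
A Noetherian domain $R$ is perinormal if and only if each nonzero prime $\p$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $R_\p$ is a DVR;
\item[(b)] $\depth_{R_\p}E_\p\ge2$, and $\kappa(\p)\subseteq E_\p/\p R_\p$ is fragile.
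\end{enumerate}
\end{thm}

Condition (b) is automatic when $\depth R_\p\ge2$, since then $E_\p=R_\p$.

\begin{proof}
A DVR is rigid. By Proposition~\ref{pr:rigid}, it therefore suffices to show that a Noetherian local domain $(R,\m,k)$, neither a field nor a DVR, is rigid if and only if $\m$ satisfies (b). Write $E=E_\m$ and $\Gamma=\Gamma(R)$. We have $E=(R:\m)$, since $\m$ is not invertible. Also $\Gamma/E=H^1_\m(E)$, so $\depth E\ge2$ if and only if $E=\Gamma$.

Assume (b). Every punctual overring $B$ lies in $\Gamma=E$. The maximal ideals of $E$ have height at least two, so the same is true for $B$. By Lemma~\ref{lem:noeth}(2), an elementary overring is then a local ring between $R$ and $E$. By fragility it equals $R$.

Conversely, assume that $R$ is rigid. Lemma~\ref{lem:dich}(1) shows that $k\subseteq E/\m$ is fragile and that every punctual overring lies in $E$. If $\dim R=1$, then $E\ne R$, and Lemma~\ref{lem:noeth}(2) yields a proper elementary overring. So $\dim R\ge2$.

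We claim that no punctual overring $B$ has a maximal ideal of height one. Otherwise, choose $e\in B$ congruent to $0$ modulo the maximal ideals of height one and to $1$ modulo the others. Both kinds occur, so $e\notin R$, and $e^2-e\in\m$ by Lemma~\ref{lem:dich}(1). The punctual ring $R+Re$ has exactly two maximal ideals, and $(\m,e)$ has height one by going-up. By Lemma~\ref{lem:noeth}(2), this contradicts rigidity.

Now let $0\ne t\in\Gamma$. It is primitive, so with the notation of Lemma~\ref{lem:uu} we obtain a punctual overring $B=R[u,v,tu,tv]$. Suppose that $t\notin B_N$ for some maximal ideal $N$ of $B$. Then $t^{-1}\in NB_N$. Since $\m^n\subseteq t^{-1}R$ for large $n$, the ideal $NB_N$ is minimal over $t^{-1}$. So $N$ has height one, contrary to the claim. Hence $t\in B\subseteq E$, and $\Gamma=E$.
\end{proof}

The criterion lets us drop the freeness hypothesis of Proposition~\ref{pr:free}.

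\begin{thm}\label{thm:flat}
Let $R\subseteq A$ be a faithfully flat extension of Noetherian domains with geometrically integral fibers, and let $K=\Frac R$. Then $A$ is perinormal if and only if $R$ and $A\otimes_RK$ are.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:rigid}, we may work with local rigidity throughout. Suppose that $R$ and $A\otimes_RK$ are locally rigid, and let $S=A_P$. We may assume that $(R,\m)$ is local and that $P\cap R=\m\ne0$. If $P\ne\m A$, then
\[
\depth S=\depth R+\depth S/\m S\ge2,
\]
so $S$ has no proper punctual overring. Now let $P=\m A$. If $R$ is a DVR, then so is $S$. Otherwise $\Gamma(R)=E_\m$ is punctual by Theorem~\ref{thm:serre}. By flatness,
\[
\Gamma(S)=\bigcup_n(R:\m^n)\otimes_RS=\Gamma(R)\otimes_RS.
\]
This ring contains every punctual overring of $S$, so $S$ is rigid by Lemma~\ref{lem:ascent}.

Conversely, suppose that $A$ is locally rigid. Then so is its localization $A\otimes_RK$. Assume that $(R,\m)$ is local with a proper elementary overring $B_N$, and let $S=A_{\m A}$. The residue field extension is regular, so the maximal ideals of $B\otimes_RS$ are the extensions of those of $B$. Corresponding maximal ideals have the same height \cite[Theorem 15.1]{Mats}. By Lemma~\ref{lem:noeth}(2), $S$ is not rigid, a contradiction.
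\end{proof}

\begin{cor}\label{cor:series}
Let $R$ be a Noetherian domain. If one of $R$, $R[X]$ and $R[\![X]\!]$ is perinormal, then all three are.
\end{cor}

\begin{proof}
Corollary~\ref{cor:poly} deals with $R[X]$. The ring $A=R[\![X]\!]$ is Noetherian and faithfully flat over $R$. Its fiber at $\p$ embeds in $\kappa(\p)[\![X]\!]$, which remains a domain under every finite extension of $\kappa(\p)$. So the fibers are geometrically integral. By Theorem~\ref{thm:flat}, it remains to show that $A\otimes_RK$ is integrally closed when $R$ is perinormal.

By the Mori--Nagata theorem, the integral closure $R'$ of $R$ is a Krull domain. Hence so is $R'[\![X]\!]$ \cite[Theorem 12.4]{Mats}. If $w\in\Frac A$ is integral over $A$, it follows that $w\in R'[\![X]\!]$. Write $w=g/h$ with $g,h\in A$. After canceling a power of $X$, we may assume that $r=h(0)\ne0$. Then each coefficient $c$ of $w$ lies in $R'\cap R[1/r]$. So some power of $r$ multiplies the finite module $R[c]$ into $R$, and $(rc)^n\in R$ for all large $n$. Since $R$ is seminormal \cite[Corollary 3.4]{ES16}, we get $rc\in R$. Thus $rw\in A$. The integral closure of $A$ therefore lies in $A\otimes_RK$, as required.
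\end{proof}

We close with completions, which show that some condition on the fibers is needed in Theorem~\ref{thm:flat}. The behavior of perinormality under completion was studied by McCrady \cite{McC}. To our recollection the failure of ascent already appears there, and we claim no novelty for that half of the example.

\begin{example}\label{ex:completion}
Let $k$ be a field of characteristic zero. Let $\varphi\in k[x,y]$ be monic in $y$ of degree $d\ge2$, with $\varphi(0,y)=y^d$. Put
\[
O=k[x]_{(x)},\qquad S=k[x,y,z]_{(x,y,z)},\qquad J=(z,\varphi)S,\qquad R=O+J.
\]
Since $S/J=O[y]/(\varphi)$ is free of rank $d$ over $O$, the ring $S$ is module-finite over $R$. So $R$ is a Noetherian local domain, by the Eakin--Nagata theorem. There is an exact sequence of $R$-modules
\[
0\to R\to S\to (S/J)/O\cong O^{d-1}\to0.
\]
Completing it shows that $\widehat R$ is obtained by the same construction from $k[\![x]\!]$ and $k[\![x,y,z]\!]$. In particular, $\widehat R$ is a domain.

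We apply Theorem~\ref{thm:serre}. The only primes of $R$ that contain $J$ are $J$ and the maximal ideal, and $R$ is regular at all other primes. The exact sequence gives $\depth R=2$. Also $R_J$ has dimension two, and $E_J=S_{R\setminus J}$ has depth two. Hence $R$ is perinormal if and only if $k(x)\subseteq k(x)[y]/(\varphi)$ is fragile. In the same way, $\widehat R$ is perinormal if and only if $k(\!(x)\!)\subseteq k(\!(x)\!)[y]/(\varphi)$ is fragile.

First take $\varphi=y^2-x^2(1+x)$. The first algebra is a quadratic extension field, and the second is $k(\!(x)\!)\times k(\!(x)\!)$. So $\widehat R$ is perinormal and $R$ is not.

Next take $\varphi=(y^2-x)(y^2-x-x^2)$. The first algebra is a product of two non-isomorphic quadratic extensions of $k(x)$, so its only local subalgebra is $k(x)$. Over $k(\!(x)\!)$ the two quadratic extensions become isomorphic, and the graph of an isomorphism is a subfield larger than $k(\!(x)\!)$. So $R$ is perinormal and $\widehat R$ is not.
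\end{example}

\end{document}
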